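\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{fact}{Fact}
\newcommand{\rr}{\mathbb{R}}
\renewcommand{\ss}{\mathbb{S}}
\newcommand{\GS}{\Sigma}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ric}{\operatorname{Ric}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}

\begin{document}

\title[Yau's eigenvalue conjecture near singular configurations]{Yau's eigenvalue conjecture for self-shrinkers and minimal hypersurfaces near singular configurations}
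\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GS_0$ be a non-flat embedded self-shrinker, or a non-flat embedded minimal hypersurface of a round sphere. Add to it finitely many hyperplanes, with arbitrary multiplicities. We show that every embedded self-shrinker (minimal hypersurface) close to this union as a varifold has no more eigenvalues up to that of the coordinate functions than $\GS_0$. Hence it satisfies Yau's first eigenvalue conjecture if $\GS_0$ satisfies the conjecture in its strong form. When one multiplicity is large, no assumption on $\GS_0$ is needed. The results hold in every dimension and require no symmetry and no control of curvature or topology. They rest on a sharp spectral form of the half-space theorem and on a localized Reilly formula.
\end{abstract}

\subjclass[2020]{53C42, 58J50, 53E10}
\maketitle

\section{Basic notation and purpose of the paper}

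\subsection{The two model spaces}
Let $m\geq 2$. We denote by $M_f$ one of the following weighted manifolds, and we attach to it two constants $K$ and $d$:
\begin{itemize}
\item[-] the \emph{Gaussian space} $\rr^{m+1}$, with $f=|x|^2/2$, $K=1$, $d=m+1$;
\item[-] the \emph{unit sphere} $\ss^{m+1}\subset\rr^{m+2}$, with $f=0$, $K=m$, $d=m+2$.
\end{itemize}
In both cases $M\subseteq\rr^d$ and $\ric_f=\ric+\Hess f=K$. We write $\div_f=e^f\div(e^{-f}\,\cdot\,)$ and $\Delta_f=\div_f\nabla$. A \emph{hyperplane} is a set $\Pi=\{y=0\}\subset M$, where $y=\<x,e\>$ and $|e|=1$. In the sphere it is an equator. All measures carry the weight $e^{-f}$ and a fixed constant factor, chosen so that hyperplanes have unit area. We usually omit them from the integrals.

\subsection{Self-shrinkers and their spectrum}
A hypersurface $\GS\subset M$ is \emph{$f$-minimal} if $\mathbf H+(\nabla f)^\perp=0$. Thus it is a self-shrinker of the mean curvature flow in the Gaussian space, and a minimal hypersurface in the sphere. \emph{All $f$-minimal hypersurfaces below are smooth, connected, properly embedded and without boundary.} For a compactly supported vector field $Y$ and a function $\vp$ on $M$,
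\begin{equation}\label{firstvar}
\int_\GS \big(\div_\GS Y-\<\nabla f,Y\>\big)=0,\qquad \Delta_f^\GS\vp=\tr_\GS\Hess\vp-\<\nabla f,\nabla\vp\>.
\end{equation}
In particular $\Delta_f^\GS\ell=-K\ell$ for every linear function $\ell$. Self-shrinkers have Euclidean volume growth, \cite{DX}, and $\Delta_f^\GS|x|^2=2m-2|x|^2$. Multiplying this identity by $u^2$ and using Young's inequality gives
\begin{equation}\label{tail}
\int_\GS|x|^2u^2\leq 2m\int_\GS u^2+4\int_\GS|\nabla u|^2 .
\end{equation}
So, in both spaces, $W^{1,2}(\GS)$ embeds compactly in $L^2(\GS)$, and $-\Delta_f^\GS$ has a discrete spectrum $0=\lambda_0<\lambda_1\leq\cdots$. We set
\[
Q_\GS(u,v)=\int_\GS \<\nabla u,\nabla v\>-Kuv,\qquad N(\GS)=\#\{j\geq0:\lambda_j\leq K\}.
\]
If $\GS$ is \emph{non-flat}, i.e.\ not a hyperplane, the constants and the linear functions show that $N(\GS)\geq d+1$. We say that $\GS$ has the \emph{Yau property} if $N(\GS)=d+1$. This means that $\lambda_1=K$ and that all first eigenfunctions are linear.

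\subsection{From the Frankel property to the first eigenvalue}
Impera, Pigola and Rimoldi, \cite{IPR}, used a localized Reilly formula to prove that two properly embedded self-shrinkers intersect, under conditions at infinity. The Frankel property is now known without these conditions, \cite[Corollary C.4]{CCMS}. It also holds in large balls, \cite{CM,NZ}, and in half-spaces, \cite{CHHW,NZ}. These theorems say that an $f$-minimal hypersurface cannot fall apart into two pieces. The quantitative question is how well it is held together, and the expected answer is the following.

\begin{conjecture*}
Every non-flat embedded $f$-minimal hypersurface of $M_f$ has the Yau property.
\end{conjecture*}

In the sphere, the equality $\lambda_1=m$ is Problem 100 of Yau, \cite{Yau}. The assertion on the eigenspace was proposed by Kusner and Wang; see \cite{Ch}. For the Gaussian version see \cite[Section 4]{LZ}.

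Reilly's formula gives $\lambda_1\geq K/2$. This is due to Choi and Wang, \cite{CW}, and for self-shrinkers to Ding and Xin, \cite{DX}, and Brendle and Tsiamis, \cite{BT}. Improvements depending on $\max|A|$ can be found in \cite{Zh,Yu}. The sharp value is known for isoparametric hypersurfaces, \cite{TY}, and under constant scalar curvature, \cite{Ch}. It is also known for many surfaces with large discrete symmetry groups, by work of Choe and Soret, \cite{CS}, Matinpour (see \cite[Section 4]{LZ}) and Pigazzini, \cite{Pi}. These last results are the closest to ours. They cover examples produced by desingularization and stacking, and their proofs depend on the symmetries.

\subsection{Configurations}
A \emph{configuration} is a finite sum $V=\sum_i\theta_i\GS_i$ of distinct $f$-minimal hypersurfaces, called \emph{sheets}, with multiplicities $\theta_i>0$. We regard $V$ as a varifold and write $\int_V=\sum_i\theta_i\int_{\GS_i}$.

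Let $Z$ be the set of points lying on at least two sheets. Let $S\subset Z$ be the closed set of points where two sheets are tangent, or where $Z$ is not a smooth $(m-1)$-manifold. The sheets are real analytic, and two of them cannot have the same Cauchy data along an $(m-1)$-manifold. Hence $\dim S\leq m-2$, so $\CH^{m-1}(S)=0$ and $S$ is removable for $W^{1,2}$ functions on each sheet. Near a point of $Z\setminus S$, the sheets through that point contain $Z$ and are pairwise transversal. Each of them is cut by $Z$ into two \emph{wings}.

Let $W(V)$ be the space of families $u=(u_i)$, $u_i\in W^{1,2}(\GS_i)$, whose traces agree almost everywhere on $Z\setminus S$. Define $Q_V=\sum_i\theta_iQ_{\GS_i}$ on $W(V)$, and write $Q_V(u)=Q_V(u,u)$. Let $N(V)<\infty$ be the largest dimension of a subspace on which $Q_V\leq0$. For a single sheet this is the number $N$ defined above. Linear functions lie in the kernel of $Q_V$.

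\subsection{Purpose of the paper}
We do not settle the conjecture in full. We prove it in a whole varifold neighbourhood of each member of a large class of singular configurations. No curvature bound is available in such a neighbourhood, and the way in which the crossings are resolved is not known. The contributions are these.
\begin{itemize}
\item[-] The section of a non-flat $f$-minimal hypersurface by a hyperplane carries a measure that can replace the area measure in the sharp Poincar\'e inequality of the hyperplane; see Theorem \ref{thA} in Section \ref{sec-half}.
\item[-] Adding hyperplanes of any multiplicity to $\GS_0$, and then desingularizing in any way, never increases $N$; see Theorem \ref{thB} in Section \ref{sec-main}.
\item[-] If one multiplicity is large, the resulting hypersurfaces have the Yau property whatever the spectrum of $\GS_0$; see Theorem \ref{thC}.
\end{itemize}

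\section{Hyperplane sections: a spectral half-space property}\label{sec-half}

In this section $V$ is a configuration and $\Pi=\{y=0\}$ is a hyperplane that is not a sheet of $V$. The \emph{section measure} of $V$ is
\[
\mu=\sum_i\theta_i\,|\nabla^{\GS_i}y|\,d\sigma_i ,
\]
where $d\sigma_i$ is the weighted $(m-1)$-dimensional measure of $\GS_i\cap\Pi$. We write $\mu(u)=\int u\,d\mu$. The half-space theorem of \cite{PR} says that $\mu\neq0$. The next result says that $\mu$ is so well spread that it can be used to normalize functions on $\Pi$, with no loss in the Poincar\'e constant.

\begin{theoremA}\label{thA}
Assume that $V$ has a non-flat sheet. There is $c>0$ such that every $g\in W^{1,2}(\Pi)$ with $\mu(g)=0$ satisfies
\[
Q_\Pi(g)\geq c\,\|g-g_1\|_{W^{1,2}}^2,
\]
where $g_1$ is the $L^2$-projection of $g$ onto the linear functions. In particular, $Q_\Pi(g)>0$ for every $g\neq0$ that vanishes $\mu$-almost everywhere.
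\end{theoremA}

Integrals against $\mu$ are understood in the trace sense, by the following observation.

\begin{fact}
Let $\GS$ be a sheet of $V+\Pi$, and let $\mu'$ be one of the summands of $\mu$, or $\mu$ itself, carried by $\GS$. If $|\mu'(\vp)|\leq C\|\vp\|_{W^{1,2}(\GS)}$ for compactly supported Lipschitz $\vp$, then the continuous extension of $\mu'$ to $W^{1,2}(\GS)$ is integration of the trace.
\end{fact}
Indeed, if $\vp_j\to u$ in $W^{1,2}$, the bound applied to $|\vp_j-\vp_l|$ shows that $\vp_j$ converges in $L^1(\mu')$. The local trace theorem, away from $S$, identifies the limit.

\begin{lemma}\label{lem-null}
For every $u\in W(V)$,
\begin{equation}\label{null}
Q_V(|y|,u)=-2\mu(u).
\end{equation}
Consequently $Q_V(|y|)=0$, $\mu$ annihilates linear functions, $\mu_0:=\mu(1)=\frac K2\int_V|y|>0$, and $\mu(e^{a|x|^2})<\infty$ for $a<1/4$.
\end{lemma}

\begin{proof}
We work on one sheet, with $S$ the exceptional set of $V+\Pi$. Let $u\geq 0$ be Lipschitz and compactly supported. If $u$ vanishes near $S$, then \eqref{null} is the divergence theorem on $\{y>0\}$ and on $\{y<0\}$. In general, since $\CH^{m-1}(S)=0$, there are cut-offs $0\le\eta_l\le1$ vanishing near $S\cap\operatorname{supp}u$, with $\eta_l\to1$ off $S$ and $\int|\nabla\eta_l|\to0$. Apply the identity to $\eta_lu$. Fatou's lemma gives $\mu(u)<\infty$, and then we can pass to the limit. The Fact extends the identity to $W^{1,2}$. For the consequences, take $u=|y|$, $\ell$, $1$ and $e^{a|x|^2}$.
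\end{proof}

Next we extend the heat kernel of $\Pi$ to a supersolution on every $f$-minimal hypersurface. This is the computation behind Huisken's monotonicity formula, \cite{Hu}, and the comparison theorem of Cheng, Li and Yau, \cite{CLY}.

\begin{lemma}\label{lem-kernel}
There is a positive function $\psi_t(x,p)$, for $t>0$, $x\in M$ and $p\in\Pi$, with the following properties.
\begin{itemize}
\item[i)] For $x\in\Pi$, it is the heat kernel of $\Delta_f^\Pi$.
\item[ii)] On any $f$-minimal $\GS$, we have $\delta_t:=(\partial_t-\Delta_f^\GS)\psi_t\geq0$. If $\delta_t(\cdot,p)\equiv0$ for some $p$ and all $t$, then $\GS$ is a hyperplane.
\item[iii)] $\psi_t\leq C_te^{a(|x|^2+|p|^2)}$ for some $a=a(t)<1/4$. For a constant $b$ and for $t\geq2$,
\[
|\psi_t-1-b\,e^{-Kt}\<x,p\>|\leq Ce^{-2Kt}e^{(|x|^2+|p|^2)/5}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be a unit normal of $\GS$. In the Gaussian space put $\rho=e^{-t}$ and use Mehler's formula
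\[
\psi_t(x,p)=(1-\rho^2)^{-m/2}\exp\Big(\frac{|p|^2}2-\frac{|\rho x-p|^2}{2(1-\rho^2)}\Big).
\]
From \eqref{firstvar} we get $\delta_t=\rho^2(1-\rho^2)^{-2}\<\rho x-p,\nu\>^2\psi_t$. If this vanishes for all $t$, then $\<x,\nu\>\equiv0$. So $\GS$ is a smooth cone, that is, a hyperplane. The exponent is at most $\frac{\rho}{2(1+\rho)}(|x|^2+|p|^2)$, and Taylor's formula at $\rho=0$ gives the rest of iii).

In the sphere, write the heat kernel of $\ss^m$ as $k_t(\<x,p\>)$, and define $\psi_t$ by the same expression. The derivative $k_t'$ is a positive multiple of the heat kernel of $\ss^{m+2}$. Applying this twice gives $k_t''>0$. The function $\tau=\<x,p\>$ satisfies $\Delta^\GS\tau=-m\tau$ and $|\nabla\tau|^2=1-\tau^2-\<p,\nu\>^2$. Hence $\delta_t=k_t''\<p,\nu\>^2$. If $\<p,\nu\>\equiv0$, the cone over $\GS$ is invariant under translations along $p$. It is then smooth at the origin, hence flat. Finally, iii) follows from the expansion in spherical harmonics, since the eigenvalue after $m$ is $2m+2$.
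\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $\{h_\alpha\}$ be an orthonormal basis of polynomial eigenfunctions of $\Pi$, with eigenvalues $\omega_\alpha$. Put $\mu_\alpha=\mu(h_\alpha)$. The eigenvalues not exceeding $K$ correspond to the constant and to the linear functions. We denote by $\sum'$ the sum over the remaining indices. The key claim is
\begin{equation}\label{key}
{\sum}'\frac{\mu_\alpha^2}{\omega_\alpha-K}<\frac{\mu_0^2}K .
\end{equation}

For $p\in\Pi$ set $F(t,p)=\int_V|y|\,\psi_t(\cdot,p)$ and $D(t,p)=\int_V|y|\,\delta_t(\cdot,p)\geq0$. By \eqref{null},
\[
\partial_tF=-KF+2\mu(\psi_t(\cdot,p))+D .
\]
Since $F\geq0$, it follows that
\begin{equation}\label{duhamel}
\int_0^te^{Ks}\big[2\mu(\psi_s(\cdot,p))+D(s,p)\big]\,ds\leq e^{Kt}F(t,p).
\end{equation}
We integrate this inequality with respect to $d\mu(p)$. Lemma \ref{lem-null} and iii) justify the interchanges below. By the semigroup law and Parseval's identity,
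\[
\iint\psi_s\,d\mu\,d\mu=\mu_0^2+{\sum}'e^{-\omega_\alpha s}\mu_\alpha^2 ,
\]
where we used that $\mu$ annihilates linear functions. For the same reason, iii) gives
\[
\int F(t,p)\,d\mu(p)=\frac{2\mu_0^2}{K}+O(e^{-2Kt}).
\]
The terms of order $e^{Kt}$ on the two sides of \eqref{duhamel} therefore cancel. Letting $t\to\infty$ we obtain
\[
{\sum}'\frac{\mu_\alpha^2}{\omega_\alpha-K}+\frac12\int_0^\infty e^{Ks}\int D(s,p)\,d\mu(p)\,ds\leq\frac{\mu_0^2}K .
\]
By ii), the second term is positive, because $V$ has a non-flat sheet. This proves \eqref{key}.

Let $g=\sum g_\alpha h_\alpha$ be Lipschitz and compactly supported. Apply $\mu$ to the heat flow of $g$ and let the time tend to zero. This gives $\mu(g)=\sum\mu_\alpha g_\alpha$. By \eqref{key}, the right-hand side is bounded in the $W^{1,2}$ norm. By the Fact, the formula holds for all $g\in W^{1,2}(\Pi)$.

Now let $\mu(g)=0$, and let $g_0$ be the mean of $g$. Then $\mu_0g_0=-\sum'\mu_\alpha g_\alpha$. By the Cauchy--Schwarz inequality and \eqref{key}, there is $\kappa<1$, independent of $g$, with
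\[
Kg_0^2\leq\kappa{\sum}'(\omega_\alpha-K)g_\alpha^2 .
\]
Since $Q_\Pi(g)=-Kg_0^2+\sum'(\omega_\alpha-K)g_\alpha^2$, the stated inequality follows.

Finally, suppose that $g$ vanishes $\mu$-almost everywhere and $Q_\Pi(g)\leq0$. The same is true of $|g|$. So both $g$ and $|g|$ are linear, and $g=0$.
\end{proof}

\section{Embedded hypersurfaces near a configuration: main results}\label{sec-main}

Let $\GS_0$ be a non-flat $f$-minimal hypersurface and let $\Pi_1,\dots,\Pi_k$ be distinct hyperplanes, in any position. Let $\theta_1,\dots,\theta_k$ be positive integers. We consider a sequence of embedded $f$-minimal hypersurfaces $\GS^j$ such that
\begin{equation}\label{conv}
\GS^j\longrightarrow\GS_0+\theta_1\Pi_1+\dots+\theta_k\Pi_k\qquad\text{as varifolds}.
\end{equation}

\begin{theoremA}\label{thB}
If \eqref{conv} holds, then $N(\GS^j)\leq N(\GS_0)$ for all large $j$. In particular, if $\GS_0$ has the Yau property, then so does $\GS^j$.
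\end{theoremA}

A hyperplane of large multiplicity makes the hypothesis on $\GS_0$ unnecessary.

\begin{theoremA}\label{thC}
For every $\GS_0$ and $\Pi_1$ there is $\theta_*=\theta_*(\GS_0,\Pi_1)$ with the following property. If \eqref{conv} holds with $\theta_1\geq\theta_*$, then $\GS^j$ has the Yau property for all large $j$.
\end{theoremA}

\begin{example}
Separation of variables shows that the self-shrinkers $\ss^n_{\sqrt n}\times\rr^{m-n}$, $1\leq n\leq m$, and the Clifford hypersurfaces have the Yau property. Thus the conjecture holds near the union of any one of them with any finite weighted family of hyperplanes. The simplest case is a sphere and a plane in $\rr^3$, desingularized in \cite{KKM,Ng}, where symmetry arguments also apply. We do not construct new examples here. The theorems constrain every hypersurface near the given varifold, however it arises.
\end{example}

Both results follow from two abstract statements. The first concerns configurations only.

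\begin{theoremA}\label{thD}
\begin{itemize}
\item[a)] Let $V$ be a configuration with a non-flat sheet, and let $\Pi$ be a hyperplane that is not a sheet of $V$. Then $N(V+\theta\Pi)\leq N(V)$ for every $\theta>0$.
\item[b)] If $\GS_0$ is non-flat and $\Pi$ is a hyperplane, then $N(\GS_0+\theta\Pi)=d+1$ for all large $\theta$.
\end{itemize}
\end{theoremA}

The second passes from configurations to smooth hypersurfaces. It uses the embeddedness of $\GS^j$ in an essential way: the disjoint union of two crossing hypersurfaces is an immersion whose spectrum ignores the crossing.

\begin{theoremA}\label{thE}
Let embedded $f$-minimal hypersurfaces $\GS^j$ converge as varifolds to a configuration $V=\sum\theta_i\GS_i$ with integer multiplicities. Assume that, whenever $\theta_i>1$,
\begin{equation}\label{star}
\begin{gathered}
Q_{\GS_i}(w)>0\ \text{ for every }w\in W^{1,2}(\GS_i)\setminus\{0\}\text{ that vanishes on}\\
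\text{the intersections of $\GS_i$ with the sheets of multiplicity one.}
\end{gathered}
\end{equation}
Then $N(\GS^j)\leq N(V)$ for all large $j$.
\end{theoremA}

\begin{proof}[Proof of Theorems \ref{thB} and \ref{thC}]
Let $V$ be the limit in \eqref{conv}. Theorem \ref{thA}, applied to $\GS_0$ and $\Pi_i$, gives \eqref{star}. Hence $N(\GS^j)\leq N(V)$ for large $j$. Repeated use of Theorem \ref{thD} a) gives
\[
N(V)\leq N(\GS_0+\theta_1\Pi_1)\leq N(\GS_0).
\]
By Theorem \ref{thD} b), the middle term is $d+1$ when $\theta_1$ is large. Since $\GS^j$ is non-flat for large $j$, both theorems follow.
\end{proof}

The remaining sections are arranged as follows.
\begin{itemize}
\item[-] In Section \ref{sec-add} we deduce Theorem \ref{thD} from Theorem \ref{thA}.
\item[-] In Section \ref{sec-reilly} we use a localized Reilly formula to show that limits of functions on $\GS^j$ cannot jump between the wings of $V$.
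\item[-] In Section \ref{sec-semi} we control the oscillation between the layers of a multiple sheet and prove Theorem \ref{thE}.
\end{itemize}

\section{Adding a hyperplane and a proof of Theorem \ref{thD}}\label{sec-add}

By Lemma \ref{lem-null}, $|y|$ is a null vector of $Q_V$, and its $Q_V$-orthogonal complement is $\ker\mu$. By Theorem \ref{thA}, $Q_\Pi\geq0$ on $\ker\mu$. We compare the two forms on this common subspace. This is in the spirit of the treatment of hyperbolic quadratic forms by Shenfeld and van Handel, \cite{SvH}.

\subsection{Proof of part a)}
Write $Q=Q_V+\theta Q_\Pi$. An element of $W(V+\theta\Pi)$ is a pair $u=(u',g)$ with $u'\in W(V)$ and $g\in W^{1,2}(\Pi)$. The traces agree, so $\mu(u')=\mu(g)=:\mu(u)$. We denote the pair $(|y|,0)$ by $|y|$. Then $Q(|y|,u)=-2\mu(u)$.

Let $E$ be a subspace on which $Q\leq0$, and put $E_0=E\cap\ker\mu$. A null vector of a semidefinite form is orthogonal to every vector. Hence
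\begin{equation}\label{alt}
|y|\in E\ \Longrightarrow\ E_0=E .
\end{equation}

For $u\in E_0$, Theorem \ref{thA} gives $Q_V(u')\leq-\theta Q_\Pi(g)\leq0$. Suppose that $u'$ is a multiple of $|y|$, possibly zero. Then $Q_\Pi(g)=0$ and $g$ vanishes $\mu$-almost everywhere, so $g=0$. Therefore $u\mapsto u'$ maps $E_0$ isomorphically onto a subspace $E_0'\subset W(V)$, and $|y|\in E_0'$ only if $|y|\in E$.

By \eqref{null}, $Q_V\leq0$ on $E_0'+\rr|y|$. If $|y|\notin E_0'$, this space has dimension $\dim E_0+1\geq\dim E$. If $|y|\in E_0'$, it has dimension $\dim E$ by \eqref{alt}. In both cases $\dim E\leq N(V)$. \qed

\subsection{Proof of part b)}
We use the \emph{two-piece property}: each of the sets $\GS_0\cap\{\pm y>0\}$ is connected. See \cite[Corollary 3.12]{CHHW} for self-shrinkers and \cite{NZ} for the sphere.

Let $L$ be the $d$-dimensional space of linear functions, and let $L'=L\oplus\rr|y|$. The constants and $L$ give $N(\GS_0+\theta\Pi)\geq d+1$. Suppose that, along a sequence $\theta\to\infty$, there is a subspace $E$ with $\dim E\geq d+2$ on which $Q\leq0$. We may assume that $L\subset E$. If $|y|\in E$, then $\dim E_0\geq d+2$ by \eqref{alt}. Otherwise $E_0\cap L'=L$ and $\dim E_0\geq d+1$. In either case there is $u=(u',g)\notin L'$ with
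\[
\mu(u)=0,\qquad Q_{\GS_0}(u')+\theta Q_\Pi(g)\leq0 .
\]
Adding an element of $L'$ to $u$ preserves these properties. We can therefore arrange that $g_1=0$ and that $u'$ is $L^2$-orthogonal to $y^+$ and $y^-$. By Theorem \ref{thA}, $u'\neq0$, so we normalize $\|u'\|_{L^2}=1$. Then
\[
\|\nabla u'\|_{L^2}^2+c\,\theta\|g\|^2_{W^{1,2}}\leq K .
\]
Thus $g\to0$ in $W^{1,2}(\Pi)$. A subsequence of the $u'$ converges, weakly in $W^{1,2}$ and strongly in $L^2$, to a function $w$ with $\|w\|_{L^2}=1$. Moreover $Q_{\GS_0}(w)\leq0$, $w\perp y^\pm$, and $w$ has zero trace on $\GS_0\cap\Pi$.

The function $\vp=w\,\mathbf 1_{\{y>0\}}$ belongs to $W^{1,2}(\GS_0)$. Suppose first that it is bounded. Testing the equation for $y$ with $\vp^2/(y^++\ve)$ gives
\[
\int_{\{y>0\}}\Big|\nabla\vp-\frac{\vp\,\nabla y}{y+\ve}\Big|^2=\int_{\{y>0\}}|\nabla\vp|^2-K\frac{y\,\vp^2}{y+\ve}.
\]
By Fatou's lemma, and by truncation when $\vp$ is unbounded,
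\[
\int_{\{y>0\}}y^2|\nabla(w/y)|^2\leq Q_{\GS_0}(\vp).
\]
The same holds on $\{y<0\}$. Adding the two inequalities shows that $w/y$ is locally constant off $\Pi$. By the two-piece property, $w$ is a combination of $y^+$ and $y^-$. Hence $w=0$, a contradiction. \qed

\section{A localized Reilly formula and continuity across the crossings}\label{sec-reilly}

\subsection{An energy estimate independent of the hypersurface}
Fix $z\in M$. Let $h=R^2-|x-z|^2$ and $B=\{h>0\}\subset M$. For unit vectors $\xi$, the quantity $\Hess h(\xi,\xi)-\Delta_fh$ equals $2m-2\<x,x-z\>$ in the Gaussian space and $2m\<x,z\>$ in the sphere. So, for small $R$,
\begin{equation}\label{hconc}
\Hess h(\xi,\xi)-\Delta_fh\geq m\quad\text{on }B .
\end{equation}
By \eqref{firstvar}, $\Delta_f^\GS h\leq-m$ on $\GS\cap B$ for every $f$-minimal $\GS$. In particular the Dirichlet problem on $\GS\cap B$ is uniquely solvable.

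The following lemma is a variant of the localized Reilly formula of \cite{IPR}; see also \cite{QX}. As in \cite{CW}, we extend a function harmonically off the hypersurface. Here both sides are used at once, so that the second fundamental form cancels.

\begin{lemma}\label{lem-reilly}
Let $\GS$ be an embedded $f$-minimal hypersurface transversal to $\partial B$, and let $\vp\in C_c^\infty(B)$. Let $v$ solve $\Delta_f^\GS v=-\vp$ on $\GS\cap B$, with $v=0$ on $\GS\cap\partial B$. Then $v$ has an extension $U\in W^{1,2}_0(B)\cap C^0(\bar B)$ such that
\[
\|\nabla U\|_{L^2(B)}\leq\frac2m\,\|\nabla(h\vp)\|_{L^2(B)} .
\]
\end{lemma}

\begin{proof}
On each component of $B\setminus\GS$, solve $\Delta_fU=0$ with $U=v$ on $\GS$ and $U=0$ on $\partial B$. These data are the restriction of a smooth function on $\bar B$. The solution is smooth up to $\GS\cap B$. Near $\GS\cap\partial B$ each component is diffeomorphic to a convex wedge, so $U$ is of class $W^{2,2}$ on it, \cite[Theorem 3.2.1.2]{Gr}.

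For $r<R$ close to $R$, let $h_r=r^2-|x-z|^2$ and $B_r=\{h_r>0\}$. Consider the vector field
\[
Y=h_r\,\Hess U(\nabla U)-|\nabla U|^2\nabla h_r+\<\nabla U,\nabla h_r\>\nabla U .
\]
The weighted Bochner formula and \eqref{hconc} give, on $B_r\setminus\GS$,
\[
\div_fY=h_r\big(|\Hess U|^2+K|\nabla U|^2\big)+\Hess h_r(\nabla U,\nabla U)-|\nabla U|^2\Delta_fh_r\geq m|\nabla U|^2 .
\]

Let $\nu$ be the outward normal of one side of $\GS$. By \eqref{firstvar}, $\Hess U(\nu,\nu)=\Delta_fU-\Delta_f^\GS v=\vp$. Therefore, along $\GS$,
\[
\<Y,\nu\>=h_rU_\nu\vp+\<\nabla^\GS(h_rU_\nu),\nabla v\>-h_r\<\nabla_{\nabla v}\nu,\nabla v\>-|\nabla v|^2\partial_\nu h_r .
\]
The last two terms cancel when we add the two sides. Let $J$ be the sum of the two outward derivatives $U_\nu$. We integrate by parts on $\GS$, where $h_r$ vanishes on the boundary, and then use $\Delta_fU=0$. The total flux of $Y$ through $\GS\cap B_r$ is
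\[
2\int_{\GS\cap B_r}h_r\vp J=2\int_{B_r}\<\nabla U,\nabla(h_r\vp)\> .
\]

On $\partial B_r$ the outward component of $Y$ is $|\nabla h_r|\,|\nabla^{\partial B_r}U|^2$. The derivatives of $U$ along the rotations fixing $z$ are of class $W^{1,2}$ on each component, and they have zero trace on $\partial B$. Hence this contribution tends to zero as $r\to R$. We conclude that $m\int_B|\nabla U|^2\leq2\int_B\<\nabla U,\nabla(h\vp)\>$.
\end{proof}

\subsection{Limits of functions}
Let $\GS^j\to V$ as varifolds, where $V$ is a configuration and the $\GS^j$ are embedded and $f$-minimal. We call a sequence of locally Lipschitz functions $u_j$ on $\GS^j$ \emph{admissible} if $\sup|u_j|$ and $\int|\nabla u_j|^2$ are bounded on compact sets, uniformly in $j$. After passing to a subsequence, there is a locally bounded function $\bar u$ with
\[
\int_{\GS^j}u_j\,\zeta\to\int_V\bar u\,\zeta\qquad\text{for all }\zeta\in C_c^0(M).
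\]
We call $\bar u$ the \emph{mean limit} of $u_j$. On a multiple sheet it is the average over the layers.

\begin{proposition}\label{prop-match}
The mean limit of an admissible sequence belongs locally to $W(V)$. Moreover $\int_{\GS^j}\<\nabla u_j,Y\>\to\int_V\<\nabla\bar u,Y\>$ for every continuous, compactly supported vector field $Y$.
\end{proposition}

The strategy is as follows.
\begin{itemize}
\item[-] Stationarity shows that $\bar u$ is a Sobolev function on each wing.
\item[-] Lemma \ref{lem-reilly} shows that the traces agree for solutions of the Poisson equation with smooth ambient data.
\item[-] A duality argument, of the kind used for Mosco convergence, \cite{Mo}, transfers this to all admissible sequences.
\end{itemize}

\begin{proof}
\emph{Step 1: regularity on the wings.} Along a subsequence, the vector measures $\nabla u_j$ on $\GS^j$ converge to $\xi$ times the measure of $V$, with $\xi\in L^2_{\rm loc}$. On the Grassmann bundle, the limit of $u_j\GS^j$ is absolutely continuous with respect to $V$, so it equals $\bar uV$. Apply the first formula of \eqref{firstvar} to $u_jY$, where $Y$ is smooth and supported off $Z$. In the limit,
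\[
\int_V\bar u\,\big(\div_VY-\<\nabla f,Y\>\big)+\<\xi,Y\>=0 .
\]
Normal fields $Y$ show that $\xi$ is tangent, and tangent fields show that $\xi=\nabla\bar u$ off $Z$. So $\bar u$ is of class $W^{1,2}$ on each wing, up to $Z$. Since $S$ is removable, it remains to prove that the traces agree near each point $z\in Z\setminus S$.

Choose a ball $B$ centred at $z$ on which \eqref{hconc} holds. Take it so small that $V$ consists of wings meeting along $Z$ in a neighbourhood of $\bar B$, and such that $\partial B$ is transversal to $Z$, to the sheets and to all $\GS^j$. Let $\CB$ be the space of functions that are $W^{1,2}$ on each wing in $B$ and vanish on $\partial B$. It is a Hilbert space for $E(a,b)=\int_V\<\nabla a,\nabla b\>$. Let $\CA\subset\CB$ be the closed subspace on which all traces on $Z$ agree.

The restrictions of functions in $C_c^\infty(B)$ are dense in $\CA$. To see this, first cut off near $\partial B$. Next, use a bounded extension operator from $W^{1/2,2}(Z)$ to the wings to make the common trace smooth, and subtract a smooth ambient extension of it. What is left has zero trace. It is therefore a limit of smooth functions supported off $Z$, and these extend to $B$.

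\smallskip
\emph{Step 2: solutions with ambient data.} Fix $\vp\in C_c^\infty(B)$. Let $v_j$ and $U_j$ be given by Lemma \ref{lem-reilly} for $\GS^j$, and extend them by zero. The maximum principle gives $|v_j|\leq h\sup|\vp|/m$ in $B$, and $\int|\nabla v_j|^2=\int\vp v_j$. So $v_j$ is admissible. Let $\bar v\in\CB$ be its mean limit along a subsequence. We claim that $\bar v\in\CA$.

By the lemma, we may assume that $U_j\to U$ weakly in $W^{1,2}$. Work in coordinates $(\xi,\eta)\in\rr^2\times\rr^{m-1}$ in which $Z=\{\xi=0\}$, and denote mollification at scale $\ve$ by a superscript. By the monotonicity formula, $\GS^j$ has area at most $Cr^m$ in balls of radius $r$ near $\bar B$, with $C$ independent of $j$. The Meyers--Ziemer inequality, \cite{MZ}, then states that $\int_{\GS^j}|w|\leq C\int_M|\nabla w|$ for continuous $w\in W^{1,1}$ supported near $\bar B$. Taking $w=(U_j-U_j^\ve)^2$ gives $\int_{\GS^j}(v_j-U_j^\ve)^2\leq C\ve$. Since $U_j^\ve\to U^\ve$ uniformly,
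\begin{equation}\label{moll}
\int_V(\bar v-U^\ve)^2\leq C\ve .
\end{equation}

For small $r$, the circle $\{|\xi|=r\}\times\{\eta\}$ meets each wing at exactly one point. Let $P(r,\eta)$ and $P'(r,\eta)$ be these points for two wings. Integrating along the circles, we get
\[
\iint\big|U^\ve(P)-U^\ve(P')\big|^2\,d\eta\,\frac{dr}r\leq C\int_M|\nabla U^\ve|^2\leq C .
\]
By \eqref{moll} and Fatou's lemma, the same bound holds for $\bar v$. As $r\to0$, the function $\bar v(P)-\bar v(P')$ converges in $L^2(d\eta)$ to the difference of the two traces. Since $\int_0 dr/r=\infty$, this difference vanishes. The claim is proved.

\smallskip
\emph{Step 3: duality.} Let $E_j$ be the Dirichlet form of $\GS^j$. For $\zeta\in C_c^\infty(B)$ we have $E_j(v_j,\zeta)=\int_{\GS^j}\vp\zeta$. By Step 1 and density,
\begin{equation}\label{limiteq}
E(\bar v,a)=\int_V\vp\,a\qquad\text{for all }a\in\CA .
\end{equation}
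By Step 2 we may take $a=\bar v$. It follows that
\[
E_j(v_j-\zeta)=\int_{\GS^j}\big(\vp v_j-2\vp\zeta+|\nabla\zeta|^2\big)\longrightarrow E(\bar v-\zeta).
\]
Now let $\chi\in C_c^\infty(B)$. Then
\[
\int_{\GS^j}\vp\chi u_j=E_j(\chi u_j,v_j)=E_j(\chi u_j,\zeta)+O\big(E_j(v_j-\zeta)^{1/2}\big).
\]
Let $j\to\infty$, and then let $\zeta\to\bar v$ in $\CA$. We obtain $\int_V\vp\chi\bar u=E(\chi\bar u,\bar v)$.

Let $a$ be the $E$-orthogonal projection of $\chi\bar u$ onto $\CA$. Since $\bar v\in\CA$, equation \eqref{limiteq} gives
\[
\int_V\vp\,\chi\bar u=E(a,\bar v)=\int_V\vp\,a .
\]
The function $a$ does not depend on $\vp$, and $\vp$ is arbitrary. Hence $\chi\bar u=a\in\CA$.
\end{proof}

\section{Oscillation between layers and a proof of Theorem \ref{thE}}\label{sec-semi}

\subsection{An energy inequality}
Let $u_j$ be admissible. Then so is $u_j^2$. Let $\bar u$ and $s$ be their mean limits. We have $s\geq\bar u^2$, and we define the \emph{oscillation} $w=\sqrt{s-\bar u^2}$. By Proposition \ref{prop-match}, $w^2$ belongs locally to $W(V)$.

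\begin{lemma}\label{lem-osc}
The function $w$ is locally of class $W^{1,2}$ on each sheet, and
\[
\int_V|\nabla\bar u|^2+|\nabla w|^2\leq\liminf_{j\to\infty}\int_{\GS^j}|\nabla u_j|^2 .
\]
\end{lemma}

\begin{proof}
Let $X,Y$ be continuous vector fields compactly supported off $Z$, and let $c$ be a continuous function. Expand $\int_{\GS^j}|\nabla u_j-X-(u_j-c)Y|^2\geq0$ and apply Proposition \ref{prop-match} to $u_j$ and $u_j^2$. The lower limit of the energies is at least
\[
\int_V2\<\nabla\bar u,X\>+\<\nabla s-2c\nabla\bar u,Y\>-|X|^2-2(\bar u-c)\<X,Y\>-(s-2c\bar u+c^2)|Y|^2 .
\]
By approximation, this remains true for $X,Y\in L^2(V)$ compactly supported off $Z$ and for locally bounded $c$. Take $c=\bar u$. On a compact set disjoint from $Z$, take
\[
X=\nabla\bar u,\qquad Y=\frac{\nabla(w^2)}{2(w^2+\ve)},
\]
and let both fields vanish elsewhere. On that set the integrand is at least $|\nabla\bar u|^2+|\nabla\sqrt{w^2+\ve}|^2$. Exhaust the complement of $Z$ and let $\ve\to0$. Since $\sqrt{w^2+\ve}$ is locally $W^{1,2}$ on each whole sheet, so is $w$.
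\end{proof}

\subsection{Proof of Theorem \ref{thE}}
Let $n=N(V)+1$, and suppose that $N(\GS^j)\geq n$ along a subsequence. Choose orthonormal eigenfunctions $u_j^1,\dots,u_j^n$ of $\GS^j$ with eigenvalues at most $K$. For $c\in\rr^n$ put $u_j=\sum_ac_au_j^a$. Then
\[
\int_{\GS^j}u_j^2=|c|^2,\qquad\int_{\GS^j}|\nabla u_j|^2\leq K|c|^2 .
\]
The mean curvatures of the $\GS^j$ are locally uniformly bounded. Moser iteration with the Michael--Simon inequality, \cite{MS}, therefore bounds the $u_j^a$ locally uniformly. So $u_j$ is admissible. Pass to a subsequence along which all $u_j^a$ and $u_j^au_j^b$ have mean limits. Then $\bar u$ and $w$ are defined for every $c$, and $\bar u$ depends linearly on $c$.

In the Gaussian space, \eqref{tail} prevents the $L^2$ norm from escaping to infinity. In both spaces, then,
\begin{equation}\label{mass}
\int_V\bar u^2+w^2=|c|^2 .
\end{equation}
Together with Proposition \ref{prop-match} and Lemma \ref{lem-osc}, this gives $\bar u\in W(V)$ and
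\begin{equation}\label{final}
Q_V(\bar u)+\sum_i\theta_i\,Q_{\GS_i}(w)\leq0 .
\end{equation}

On a sheet of multiplicity one, Allard's theorem, \cite{Al}, shows that $\GS^j$ converges smoothly away from $Z$. By elliptic estimates the $u_j$ converge locally uniformly there, so $w=0$ on that sheet. The traces of $w^2$ agree on $Z\setminus S$. Hence, on every other sheet, $w$ vanishes on the intersections with the sheets of multiplicity one. By \eqref{star}, the sum in \eqref{final} is nonnegative, and it is positive unless $w=0$.

It follows that $Q_V(\bar u)\leq0$ for every $c$. Moreover, if $\bar u=0$, then \eqref{final} forces $w=0$, and \eqref{mass} gives $c=0$. Thus $c\mapsto\bar u$ maps $\rr^n$ injectively onto a subspace of $W(V)$ on which $Q_V\leq0$. This contradicts $n>N(V)$. \qed

\end{document}
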